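\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large THE TRIANGULAR BREATHER AS A SEMICLASSICAL LIMIT\\[2pt]
OF THE GROSS--PITAEVSKII EQUATION}
{\def\thefootnote{}\footnote{December 2026. \textbf{Keywords} Gross--Pitaevskii
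Equation, Semiclassical Limit, Breather, Modulated Energy, Convex Bodies.}}

\bigskip
{\small\bf Abstract}

\bigskip
\begin{minipage}{15cm}
{\small We prove that a two-dimensional Gross--Pitaevskii condensate, released from a
uniformly filled equilateral triangle into a harmonic trap, has a time periodic
semiclassical limit. Density and current converge for all times to the Euler flow found by
Shi, Gao and Zhai, although this flow becomes discontinuous after every quarter of the trap
period. This establishes, in the Thomas--Fermi limit, the triangular breather observed by
Saint-Jalm et al., and it answers the question which flow the Gross--Pitaevskii equation
selects at the singularities. The result holds with a rate, and for regular simplices in
every dimension. Conversely, under a mild condition on its normals, a uniform convex cloud
at rest which is again uniform, convex and at rest after a quarter period must be a regular
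simplex.}
\end{minipage}
\end{center}

\section{\normalsize\normalfont INTRODUCTION}

A scale invariant Bose gas in an isotropic harmonic trap is described in suitable units by
the equation
\begin{equation}\label{nls}
i\eps\,\partial_t\psi=-\frac{\eps^2}{2}\Delta\psi+\frac{|x|^2}{2}\psi
+\frac d2|\psi|^{4/d}\psi,\qquad x\in\R^d,\quad d\ge2 .
\end{equation}
For $d=2$ this is the Gross--Pitaevskii equation. The trap has period $2\pi$, and $\eps$
compares the healing length with the size of the cloud. In the semiclassical
(Thomas--Fermi) limit $\eps\to0$, the density $\rho=|\psi|^2$ and the current
$j=\eps\,\mathrm{Im}(\bar\psi\nabla\psi)$ formally satisfy the Euler equations
\begin{equation}\label{euler}
\partial_t\rho+\dv j=0,\qquad
\partial_tj+\dv\frac{j\otimes j}{\rho}+\nabla p(\rho)+\rho x=0,\qquad
p(\rho)=\frac{d}{d+2}\rho^{1+2/d}.
\end{equation}
This limit is justified as long as the Euler flow is smooth, by the works of e.g.\ GRENIER
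\cite{Gr}, LIN--ZHANG \cite{LZ} and ALAZARD--CARLES \cite{AC}. After a singularity one
expects rapid oscillations, and \eqref{euler} should in general cease to describe the limit.
For the integrable cubic equation on the line this is known from JIN--LEVERMORE--MCLAUGHLIN
\cite{JLM}; see also JENKINS \cite{Je} for discontinuous data.

The moment of inertia of every solution of \eqref{nls} has period $\pi$ (PITAEVSKII--ROSCH
\cite{PR}), but the shape of the cloud has no reason to recur. SAINT-JALM et al.\ \cite{SJ}
found, in experiments and simulations, that a uniformly filled equilateral triangle does
recur. It becomes an inverted uniform triangle at $t=\pi/2$ and is restored at $t=\pi$.
Squares, pentagons and hexagons showed no such behaviour.

SHI--GAO--ZHAI \cite{SGZ} then constructed, for $d=2,3$, an explicit solution of
\eqref{euler} which matches the observation. It is built from double and triple waves of the
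kind studied by SUCHKOV \cite{Su} and SIDOROV \cite{Si}, and in any dimension it can be
written as follows. Let $n_0,\dots,n_d\in\R^d$ be unit vectors with $n_i\cdot n_l=-1/d$ for
$i\neq l$. For $a,b>0$ consider the regular simplices
\[
A=\{x\,|\,x\cdot n_i\le a\ \text{for all }i\},\qquad
A'=\{x\,|\,x\cdot n_i\ge-b\ \text{for all }i\}.
\]
For $0<t<\pi/2$ put
\begin{equation}\label{breather}
\begin{gathered}
w_i(t,x)=\max\Big\{\frac{x\cdot n_i\cos t-a}{\sin t},\
-\frac{b+x\cdot n_i\sin t}{\cos t}\Big\},\\
R=\Big(-\frac1{d+1}\sum_iw_i\Big)_+^{d},\qquad
J=\frac{d}{d+1}\,R\sum_iw_in_i .
\end{gathered}
\end{equation}
Let $R_0=b^d\one_A$, $R_{\pi/2}=a^d\one_{A'}$ and $J_0=J_{\pi/2}=0$, and extend these fields
$\pi$-periodically with $R$ even and $J$ odd in $t$. We call $(R,J)$ the \emph{breather}.

At every multiple of $\pi/2$ the edges of this flow steepen to a jump, so the usual reason
for neglecting the quantum pressure fails. OLSHANII et al.\ \cite{Ol} identified the edge
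profile with a one-dimensional breaking wave and stressed that the hydrodynamic description
breaks down at these times. Whether the Gross--Pitaevskii equation selects this wave is left
as an open question in \cite[section VI]{SGZ}, already for the singularity at $t=0$. To our
knowledge the link between \eqref{nls} and \eqref{breather} has so far been numerical.

\medskip
In this note we show that solutions of \eqref{nls} which start from a uniform regular simplex
converge to the breather for all times (theorem \ref{main} and corollary \ref{gp}). The
microscopic profile of the edge is irrelevant, and the experimental datum, which is the
ground state in a triangular box, is covered with a rate. The same proof shows that the
breather is the only solution of \eqref{euler} with its initial datum which does not gain
energy.

The energy of a wave function is the classical energy of $(\rho,j)$ plus $\eps^2/8$ times the
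Fisher information of $\rho$. The point is to show that no energy passes into the second
term. Between two singular times we use the modulated energy method of BRENIER \cite{Br}. It
needs only a one-sided bound on the velocity gradient, as is known from the uniqueness theory
of rarefaction waves, cf.\ CHEN--CHEN \cite{CC}, FEIREISL--KREML \cite{FK},
FEIREISL--GHOSHAL--JANA \cite{FGJ} and GHOSHAL--JANA--WIEDEMANN \cite{GJW}. To apply it we
extend the velocity into the vacuum, by writing the breather as a nearest point projection in
$\R^{d+1}$. This estimate degenerates at $t=\pi/2$. At that time, however, the breather is at
rest, so its density alone accounts for all of its energy. Since the density cannot move far
in a short time, no energy is left for oscillations, and the argument can be started again.

\medskip
Our second result concerns the role of the shape (theorem \ref{rigid}). In \cite{SGZ} the
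regular simplex is singled out within a particular ideal gas ansatz. We show without any
ansatz that, in a large class of convex bodies, no other uniform cloud at rest turns into a
uniform convex cloud at rest after a quarter period. The reason is that the escape speed of
the gas and the virial identity together force equality in an inequality of
KANNAN--LOV\'ASZ--SIMONOVITS \cite{KLS}.

All our statements concern density, current and energy as $\eps\to0$. We do not claim that
$\psi$ itself recurs in $L^2$, which would require its phase to higher order. The revival of
a disc after two trap periods, also reported in \cite{SJ}, is neither proved nor excluded.

\section{\normalsize\normalfont THE PERIODIC LIMIT OF A UNIFORM SIMPLEX}

We work in hydrodynamic variables, which lets us treat \eqref{nls} and \eqref{euler}
together. (Standard background is collected in section \ref{append}.) Put
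$\jx=(1+|x|^2)^{1/2}$, $\gamma=1+2/d$ and
\[
e(\rho)=\frac d2\,p(\rho)=\frac{d^2}{2(d+2)}\rho^{\gamma},\qquad
H(\rho,j)=\int\Big(\frac{|j|^2}{2\rho}+e(\rho)+\frac{|x|^2}{2}\rho\Big)dx .
\]
It is understood that $j=0$ a.e.\ on $\{\rho=0\}$, where all quotients by $\rho$ are set to
zero.

\begin{definition}
A \emph{state} is a triple $Z=(\rho,j,E)$ with $\rho\geq0$, mass $M=\int\rho<\infty$ and
$H(\rho,j)\le E<\infty$. The distance of two states is
\[
D(Z,\tilde Z)=\|Y(Z)-Y(\tilde Z)\|_{L^2}+|E-\tilde E|,\qquad
Y(Z)=\Big(\frac{j}{\sqrt{2\rho}},\ \sqrt{e(\rho)},\ \sqrt{(1+|x|^2/2)\rho}\Big).
\]
For a convex body $K$ and $b>0$, the \emph{flat state} $Z[K,b]$ has $\rho=b^d\one_K$, $j=0$
and $E=H(\rho,0)$. The breather defines the states $Z^*_t=(R_t,J_t,H(R_t,J_t))$.
\end{definition}

Note that $\|Y\|_{L^2}^2=H+M$. Moreover $(1+|x|^2/2)\rho$ and $(1+|x|^2/2)^{1/2}j$ are
quadratic in $Y$. Hence, for states with bounded $E+M$,
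\begin{equation}\label{L1}
\int\jx^2|\rho-\tilde\rho|+\int\jx\,|j-\tilde j|+|H(\rho,j)-H(\tilde\rho,\tilde j)|
\le C\,D(Z,\tilde Z).
\end{equation}

\begin{definition}\label{flow}
Let $\eps\ge0$. An \emph{$\eps$-flow} is a family of states $Z_t=(\rho_t,j_t,E)$, $t\ge0$,
with constant $E$ and the following property. There is a measurable family $\Pi_t$ of measures
with values in the nonnegative symmetric matrices such that
$H(\rho_t,j_t)+\frac12\int\tr\Pi_t\le E$ for a.e.\ $t$, and
\begin{align}
\frac d{dt}\int\rho\phi&=\int\big(\rho\,\partial_t\phi+j\cdot\nabla\phi\big),\label{cont}\\
\frac d{dt}\int j\cdot X&=\int\Big(j\cdot\partial_tX
+\Big(\frac{j\otimes j}{\rho}+\Pi\Big):\nabla X+p(\rho)\dv X-\rho\,x\cdot X
-\frac{\eps^2}{4}\rho\,\Delta\dv X\Big).\label{mom}
\end{align}
These identities are meant in integrated form on every compact time interval. The test
functions are smooth in $x$, their $x$-derivatives of all orders $\ge0$ are locally Lipschitz
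in $(t,x)$, and
\[
|\phi|+|\partial_t\phi|\le C\jx^2,\quad|\nabla\phi|+|X|+|\partial_tX|\le C\jx,\quad
|\nabla X|+|\nabla^2X|+|\nabla^3X|\le C .
\]
\end{definition}

In particular the mass of an $\eps$-flow is constant. Every solution of \eqref{nls} with datum
in $\Sigma=\{\psi\in H^1\,|\,x\psi\in L^2\}$ defines an $\eps$-flow (cf.\ section
\ref{append}), with
\begin{equation}\label{split}
\Pi=\eps^2\,\nabla\sqrt\rho\otimes\nabla\sqrt\rho,\qquad
E=H(\rho,j)+\frac{\eps^2}{8}I(\rho),\qquad I(\rho)=4\int|\nabla\sqrt\rho|^2 .
\end{equation}
We say that wave functions $\psi^\eps$ are \emph{asymptotically flat} on $K$ with density
$b^d$ if their states converge to $Z[K,b]$ as $\eps\to0$. Equivalently,
\[
\eps\nabla\psi^\eps\to0\ \text{ in }L^2,\qquad
|\psi^\eps|^2\to b^d\one_K\ \text{ in }L^\gamma\cap L^1(\jx^2dx).
\]

\begin{theorem}\label{main}
Let $d\ge2$, $a,b>0$ and $\theta=2^{-15}$. There is a constant $C=C(d,a,b)$ such that every
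$\eps$-flow with $\delta=\eps+D(Z_0,Z[A,b])\le1$ satisfies, for all integers $n\ge1$,
\[
D(Z_t,Z_t^*)\le C\,\delta^{\,\theta^n}\qquad\text{for }0\le t\le n\pi/2 .
\]
\end{theorem}

The proof is given in section \ref{proofsec}.

\begin{corollary}\label{gp}
Let $\psi^\eps$ solve \eqref{nls} with data in $\Sigma$ which are asymptotically flat on $A$
with density $b^d$. Then, locally uniformly in $t\in\R$,
\begin{equation}\label{conv}
\|\rho^\eps_t-R_t\|_{L^1}+\|j_t^\eps-J_t\|_{L^1}+\eps^2I(\rho^\eps_t)\longrightarrow0 .
\end{equation}
For every integer $k$, the functions $\psi^\eps(k\pi)$ are asymptotically flat on $A$, and the
functions $\psi^\eps(k\pi+\pi/2)$ are asymptotically flat on $A'$.

This applies if $\psi^\eps(0)$ minimizes
$\int\frac{\eps^2}2|\nabla\psi|^2+e(|\psi|^2)$ among all $\psi\in H^1_0(\mathrm{int}\,A)$ of
mass $b^d|A|$. In this case, for small $\eps$, the quantity \eqref{conv} is at most
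$C\eps^{\theta^n/4}$ for $|t|\le n\pi/2$.
\end{corollary}

\begin{proof}
For $t\ge0$ the first part follows from theorem \ref{main}, \eqref{L1} and \eqref{split}. For
$t\le0$ use the solution $\overline{\psi^\eps}(-t)$.

For the minimizer, compare with a normalized multiple of $\min\{1,\dist(x,A^c)/\eps\}$. This
shows that the minimum is at most $|A|e(b^d)+C\eps$. By the mass constraint,
\[
\int\frac{\eps^2}{2}|\nabla\psi^\eps(0)|^2
+\int_A\big(e(\rho_0^\eps)-e(b^d)-e'(b^d)(\rho_0^\eps-b^d)\big)\le C\eps .
\]
The elementary inequalities \eqref{breg} and \eqref{root} of the appendix now give
$D(Z_0^\eps,Z[A,b])\le C\eps^{1/4}$.
\end{proof}

Taking $\delta=0$ gives a uniqueness statement.

\begin{corollary}
Let $(\rho,j)$ be a weakly continuous distributional solution of \eqref{euler} on
$[0,\infty)$ with datum $(b^d\one_A,0)$, whose energy $H$ never exceeds its initial value.
Then $(\rho,j)=(R,J)$.
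\end{corollary}

\begin{remark}
For the ground state data the convergence is uniform for $|t|\le c\log\log(1/\eps)$, with some
$c>0$. We have not tried to optimize $\theta$.
\end{remark}

\section{\normalsize\normalfont THE BREATHER AS A NEAREST POINT PROJECTION}

The density of an $\eps$-flow need not vanish where $R$ does. We therefore need a velocity
field $U$ on all of $\R^d$. In place of $R$ we use the enthalpy $\mu=e'(R)=\frac d2R^{2/d}$.

\begin{definition}
A \emph{comparison pair} on $[t_0,t_1]\subset(0,\pi/2)$ consists of a vector field $U$ and a
compactly supported function $\mu\ge0$ on $[t_0,t_1]\times\R^d$. Both are locally Lipschitz
with bounded spatial gradients, and almost everywhere
\begin{gather}
\partial_tU+U\cdot\nabla U+\nabla\mu+x=0,\qquad
g:=\partial_t\mu+U\cdot\nabla\mu+\tfrac2d\,\mu\dv U\ge0,\label{pair}\\
\nabla U:\xi\otimes\xi\ge-\tan t\,|\xi|^2\quad\text{for all }\xi\in\R^d.\label{oneside}
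\end{gather}
We call $g$ the \emph{defect} of the pair.
\end{definition}

Comparison pairs come from expanding flows without trap, through the classical lens transform.

\begin{lemma}\label{lens}
Let $U^\circ(\tau,y)$ and $\mu^\circ(\tau,y)$ be locally Lipschitz, let
$U^\circ(\tau,\cdot)$ be the gradient of a convex function, and suppose that
\[
\partial_\tau U^\circ+U^\circ\cdot\nabla U^\circ+\nabla\mu^\circ=0,\qquad
g^\circ:=\partial_\tau\mu^\circ+U^\circ\cdot\nabla\mu^\circ
+\tfrac2d\,\mu^\circ\dv U^\circ\ge0 .
\]
Put $\tau=\tan t$ and $y=x/\cos t$. Then $U=(U^\circ-x\sin t)/\cos t$ and
$\mu=\mu^\circ/\cos^2t$ satisfy \eqref{pair} and \eqref{oneside}, with $g=g^\circ/\cos^4t$.
\end{lemma}

\begin{proof}
By the chain rule,
\[
\partial_t+U\cdot\nabla_x=\frac{\partial_\tau+U^\circ\cdot\nabla_y}{\cos^2t},\qquad
\nabla_xU=\frac{\nabla_yU^\circ}{\cos^2t}-\tan t\;\mathrm{Id}.
\]
The second identity gives \eqref{oneside}. Applying the first to
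$U=U^\circ/\cos t-y\sin t$ and to $\mu$ gives \eqref{pair}.
\end{proof}

\begin{proposition}\label{ext}
There is a vector field $U$ on $(0,\pi/2)\times\R^d$ with $J=RU$ such that $U$ and
$\mu=e'(R)$ form a comparison pair with zero defect on every compact subinterval. With
$C=C(d,a,b)$,
\[
|U|\le\frac{C\jx}{\cos t},\qquad|\nabla U|+|\nabla\mu|\le\frac{C}{\sin t\cos t},\qquad
|x|+|U|+\mu\le C\ \text{ on }\{R>0\}.
\]
Moreover $Z^*$ is a $0$-flow, and $t\mapsto Z^*_{\pi/2+t}$ is the image under $x\mapsto-x$ of
the breather with $a$ and $b$ interchanged.
\end{proposition}

\begin{proof}
Equip $\R^d\times\R$ with the norm $(|z|^2+d\zeta^2)^{1/2}$ and put
$\ell_i(z,\zeta)=z\cdot n_i-\zeta$. From $\sum n_i=0$ and
$\sum n_i\otimes n_i=\frac{d+1}d\mathrm{Id}$ we get
\begin{equation}\label{coord}
\sum_i\ell_i^2=\frac{d+1}{d}\big(|z|^2+d\zeta^2\big),\qquad
z=\frac d{d+1}\sum_i\ell_in_i,\qquad\zeta=-\frac1{d+1}\sum_i\ell_i .
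\end{equation}
Thus the $\ell_i$ are orthogonal coordinates. The set $O=\{\ell_i\ge-b\text{ for all }i\}$ is
an orthant, and $P=O\cap\{\zeta\ge0\}$ is compact. For $\tau>0$ define
\[
S(\tau,y)=\max_{(z,\zeta)\in P}
\Big(y\cdot z+d\,a\zeta-\frac\tau2\big(|z|^2+d\zeta^2\big)\Big).
\]
The maximizer $(z,\zeta)(\tau,y)$ is the point of $P$ nearest to $(y,a)/\tau$. It is bounded
and locally Lipschitz, with Lipschitz constant $1/\tau$ in $y$. The function $S$ is convex
and $C^1$, with
\[
\nabla S=z,\qquad\partial_\tau S=-\tfrac12|z|^2-\tfrac d2\zeta^2 .
\]
Put $U^\circ=z$ and $\mu^\circ=\frac d2\zeta^2$. The gradient of the last identity is the
first equation of lemma \ref{lens}.

The point of $O$ nearest to $(y,a)/\tau$ has the coordinates
$\ell_i=W_i:=\max\{-b,(y\cdot n_i-a)/\tau\}$. By convexity, the nearest points in $O$ and in
$P$ coincide as soon as one of them has a positive last component. Hence
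$\zeta=(-\frac1{d+1}\sum W_i)_+$, and on $\{\zeta>0\}$ we have $z=\frac d{d+1}\sum W_in_i$ and
$z\cdot n_i=W_i+\zeta$. As a function of $\tau$ and $y\cdot n_i$, each $W_i$ solves Burgers'
equation $\partial_\tau W_i+W_iW_i'=0$ a.e. So on $\{\zeta>0\}$
\[
\partial_\tau\zeta+z\cdot\nabla\zeta
=-\frac1{d+1}\sum_i\big(\partial_\tau W_i+(W_i+\zeta)W_i'\big)
=-\frac{\zeta}{d+1}\sum_iW_i'=-\frac\zeta d\dv z .
\]
On $\{\zeta=0\}$ both sides vanish a.e. This proves $g^\circ=0$.

Now apply lemma \ref{lens}. Since $w_i=(W_i-x\cdot n_i\sin t)/\cos t$, the function
$c=\zeta/\cos t$ satisfies $R=c^d$ and $\mu=\frac d2c^2=e'(R)$, and we have $J=RU$. Summing
either of the two lower bounds for $w_i$ in \eqref{breather} over $i$ gives
$c\le\min\{a/\sin t,\,b/\cos t\}\le C$. Together with the bounds on $(z,\zeta)$, this yields
the estimates for $U$, $\nabla U$ and $\nabla\mu$. On $\{R>0\}$ we have
$U\cdot n_i=w_i+c\ge w_i$, which means
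\begin{equation}\label{incl}
x\cos t-U\sin t\in A,\qquad x\sin t+U\cos t\in A' .
\end{equation}
So $x$ and $U$ are bounded there, and $x\in\cos t\,A+\sin t\,A'$.

Let $t\to0$. For $x\notin A$ the last inclusion shows that $R=0$ eventually. For $x$ in the
interior of $A$ we eventually have $c=b/\cos t$ and $U=-x\tan t$. Hence
$(R_t,J_t)\to(R_0,0)$ boundedly and a.e. Displaying the parameters in \eqref{breather}, we
have $w_i^{a,b}(\pi/2-t,x)=w_i^{b,a}(t,-x)$. This gives the corresponding limit at $\pi/2$, as
well as the asserted symmetry. Between consecutive multiples of $\pi/2$ the breather is a
compactly supported, locally Lipschitz solution of \eqref{euler}, so it conserves $H$. By the
continuity just shown it is a $0$-flow with $\Pi=0$.
\end{proof}

\section{\normalsize\normalfont MODULATED ENERGY ACROSS THE SINGULAR TIMES}\label{proofsec}

For $m\ge0$ let $r(m)=(2m/d)^{d/2}$ be the density with $e'(r)=m$. The Legendre transform of
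$e$ is $e^*(m)=mr-e(r)=p(r)$, and we put
\[
G(\rho,m)=e(\rho)-m\rho+e^*(m)\ge0 .
\]

\begin{definition}
Let $V$ be a vector field of at most linear growth, and let $m\ge0$ be bounded with compact
support. The \emph{modulated energy} of a state $Z$ is
\begin{align}
Q(Z;V,m)&=E-\int j\cdot V+\int\rho\Big(\frac{|V|^2}2-m-\frac{|x|^2}2\Big)+\int e^*(m)
\label{Q1}\\
&=\big(E-H(\rho,j)\big)+\int\frac{|j-\rho V|^2}{2\rho}+\int G(\rho,m).\label{Q2}
\end{align}
\end{definition}

The first expression is affine in $Z$, and the three terms of the second are nonnegative. In
the next three statements all states have $E+M\le\Lambda$, and constants depend only on $d$
and $\Lambda$ unless stated otherwise.

\begin{lemma}\label{QD}
Let $Z$ and $\tilde Z$ be states with $H(\tilde\rho,\tilde j)=\tilde E$ and
$\Omega=\{\tilde\rho>0\}\subset\{|x|\le\Lambda\}$. Put $Q=Q(Z;V,m)$ and
$\tilde Q=Q(\tilde Z;V,m)$.
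\begin{enumerate}
\item If $|V|\le\Lambda\jx$ and $m\le\Lambda$, then $|Q-\tilde Q|\le C\,D(Z,\tilde Z)$.
\item If $|V|\le\Lambda$ on $\Omega$, then
$D(Z,\tilde Z)\le C\big(Q+\tilde Q+|E-\tilde E|+|M-\tilde M|\big)^{1/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{Q1} and \eqref{L1}. For (ii) let $q$ denote the bracket. Since
$D\le C$, we may assume $q\le1$. Compare both densities with $r(m)$, using \eqref{Q2} and
\eqref{breg}, and then apply \eqref{root}. This gives
\[
\|\sqrt{e(\rho)}-\sqrt{e(\tilde\rho)}\|_{L^2}\le Cq^{1/2},\qquad
\|\sqrt\rho-\sqrt{\tilde\rho}\|_{L^2(\Omega)}\le Cq^{1/(2\gamma)}\le Cq^{1/4}.
\]
Furthermore
\[
\frac{j}{\sqrt\rho}-\frac{\tilde j}{\sqrt{\tilde\rho}}
=\frac{j-\rho V}{\sqrt\rho}-\frac{\tilde j-\tilde\rho V}{\sqrt{\tilde\rho}}
+V(\sqrt\rho-\sqrt{\tilde\rho}).
\]
Hence $Y=Y(Z)$ and $\tilde Y=Y(\tilde Z)$ satisfy $\|Y-\tilde Y\|_{L^2(\Omega)}\le Cq^{1/4}$.
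Outside $\Omega$ we have $\tilde Y=0$. Since $\|\tilde Y\|^2_{L^2(\Omega)}=\tilde E+\tilde M$,
\[
\|Y\|_{L^2(\Omega^c)}^2\le E+M-\|Y\|^2_{L^2(\Omega)}
\le q+\|\tilde Y\|^2_{L^2(\Omega)}-\|Y\|^2_{L^2(\Omega)}\le Cq^{1/4}.\qedhere
\]
\end{proof}

The next lemma carries us through the singular times. It does not use the momentum equation.

\begin{lemma}\label{flat}
Let $\tilde Z=Z[K,b]$ be a flat state. Every $\eps$-flow satisfies, with a constant depending
also on $K$ and $b$,
\[
D(Z_t,\tilde Z)\le C\big(D(Z_{t'},\tilde Z)+|t-t'|^{1/2}\big)^{1/8}
\qquad\text{for }|t-t'|\le1 .
\]
\end{lemma}

\begin{proof}
We may assume $\sigma=|t-t'|^{1/2}>0$. Choose a smooth $0\le\chi\le1$ which equals $1$ on $K$,
vanishes outside the $\sigma$-neighbourhood of $K$, and has $|\nabla\chi|\le C/\sigma$. Take
$V=0$ and $m=e'(b^d)\chi$. Then $Q(\tilde Z;0,m)=\int_{K^c}e^*(m)\le C\sigma$. By \eqref{Q1}
and \eqref{cont},
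\[
\Big|\frac d{dt}Q(Z_t;0,m)\Big|=\Big|\int j\cdot(\nabla m+x)\Big|\le\frac C\sigma .
\]
Together with lemma \ref{QD}(i) this gives $Q(Z_t;0,m)\le C(D(Z_{t'},\tilde Z)+\sigma)$. As
$E$ and $M$ are constant, $|E-\tilde E|+|M-\tilde M|\le C\,D(Z_{t'},\tilde Z)$. Now apply
lemma \ref{QD}(ii).
\end{proof}

We write $f_\eta$ for the convolution in $x$ with a smooth even probability density supported
in $\{|x|\le\eta\}$, obtained by scaling a fixed one. Comparison flows are regularized in this
way also in \cite{FGJ,GJW}.

\begin{proposition}\label{stab}
Let $(U,\mu)$ be a comparison pair on $[t_0,t_1]$ with defect $g$. Assume that
$\mu\le\Lambda\one_{\{|x|\le\Lambda\}}$ and $|\nabla U|+|\nabla\mu|\le L$ with $L\ge1$, and
let $0<\eta\le L^{-2}$. Then for every $\eps$-flow the function
$Q(t)=Q(Z_t;U_\eta(t),\mu_\eta(t))$ satisfies
\[
Q(t)\le\frac{C}{\cos^2t}\Big(Q(t_0)+\int_{t_0}^{t_1}\!\!\int g+L^2\eta
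+\frac{\eps^2L}{\eta^2}\Big),\qquad t_0\le t\le t_1 .
\]
\end{proposition}

\begin{proof}
Write $V=U_\eta$, $m=\mu_\eta$, $r=r(m)$, $u=j/\rho$ and
\[
F_1=\partial_tV+V\cdot\nabla V+\nabla m+x,\qquad
F_2=\partial_tm+V\cdot\nabla m+\tfrac2d\,m\dv V .
\]
By \eqref{pair}, $\partial_tU$ grows at most linearly in $x$. So $X=V$ and
$\phi=|V|^2/2-m-|x|^2/2$ are admissible in \eqref{cont} and \eqref{mom}. Differentiating
\eqref{Q1} and completing the square, we obtain
\begin{align*}
Q'={}&-\int\nabla V:\big(\rho\,(u-V)\otimes(u-V)+\Pi\big)+\int(\rho V-j)\cdot F_1
+\frac{\eps^2}4\int\rho\,\Delta\dv V\\
&+\int\big(r\,\partial_tm-\rho\,(\partial_tm+V\cdot\nabla m)-p(\rho)\dv V\big).
\end{align*}
We have $-\int r\,V\cdot\nabla m=\int e^*(m)\dv V$, as well as
$\frac2d\,rm=(1+\frac2d)e^*(m)$ and $p=\frac2de$. Therefore the second line equals
\[
-\frac2d\int G(\rho,m)\dv V+\int(r-\rho)F_2 .
\]
The field $V$ inherits \eqref{oneside}, and in particular $\dv V\ge-d\tan t$. By \eqref{Q2}
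and $\frac12\int\tr\Pi\le E-H$, the terms containing $\nabla V$ and $G$ add up to at most
$2\tan t\;Q$.

For Lipschitz $f$ and bounded $h$ one has
$|f_\eta h_\eta-(fh)_\eta|\le2\eta\|\nabla f\|_\infty\|h\|_\infty$. Since $x_\eta=x$,
mollifying \eqref{pair} yields $|F_1|+|F_2-g_\eta|\le CL^2\eta$. Using $L^2\eta\le1$ and
$\rho g_\eta\ge0$, we get
\[
\int(\rho V-j)\cdot F_1\le CL^2\eta\,Q^{1/2}\le Q+CL^2\eta,\qquad
\int(r-\rho)F_2\le C\int g+CL^2\eta .
\]
Finally $|\Delta\dv V|\le CL\eta^{-2}$. Altogether
\[
Q'\le(1+2\tan t)\,Q+C\Big(\int g+L^2\eta+\eps^2L\eta^{-2}\Big),
\]
and the claim follows from Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The conserved quantity $E+M$ is bounded in terms of $d,a,b$. Given this bound, we first show
that for every $\delta>0$
\begin{equation}\label{quarter}
\eps+D(Z_0,Z_0^*)\le\delta\quad\Longrightarrow\quad
\sup_{0\le t\le\pi/2}D(Z_t,Z_t^*)\le C\delta^{\theta}.
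\end{equation}
Since $D\le C$, we may assume that $\delta$ is small. Put $\sigma=\delta^{1/4}$ and
$\kappa=\sigma^{1/64}$. The masses and energies of $Z$ and $Z^*$ differ by at most $C\delta$.

\smallskip
\emph{The interval $[0,\sigma]$.} Apply lemma \ref{flat} to both $Z$ and $Z^*$, with $t'=0$
and $\tilde Z=Z[A,b]$. This gives $D(Z_t,Z^*_t)\le C\sigma^{1/16}=C\kappa^4$.

\smallskip
\emph{The interval $[\sigma,\pi/2-\kappa]$.} Take the pair of proposition \ref{ext}, with
$L=C/\sigma$ and $\eta=\sigma^3$. Since $\eps\le\sigma^4$, we have
$L^2\eta+\eps^2L\eta^{-2}\le C\sigma\le1$. Moreover $|U_\eta-U|+|\mu_\eta-\mu|\le C\sigma^2$.
Hence $|U_\eta|\le C$ on $\{R>0\}$, and \eqref{Q2} gives
\[
Q(Z_t^*;U_\eta,\mu_\eta)\le C\sigma^2 .
\]
At $t=\sigma$ we have $|U_\eta|\le C\jx$, so lemma \ref{QD}(i) shows that
$Q(Z_\sigma;U_\eta,\mu_\eta)\le C\kappa^4$. By proposition \ref{stab},
$Q(Z_t;U_\eta,\mu_\eta)\le C\kappa^2$ on the whole interval. Lemma \ref{QD}(ii) turns this
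into $D(Z_t,Z_t^*)\le C\kappa^{1/4}$.

\smallskip
\emph{The interval $[\pi/2-\kappa,\pi/2]$.} The state $\tilde Z=Z^*_{\pi/2}=Z[A',a]$ is flat.
Lemma \ref{flat}, applied to $Z^*$ with $t'=\pi/2$, gives
$D(Z_t^*,\tilde Z)\le C\kappa^{1/16}$. By the previous step,
$D(Z_{\pi/2-\kappa},\tilde Z)\le C\kappa^{1/16}$. Lemma \ref{flat}, applied to $Z$ with
$t'=\pi/2-\kappa$, now gives $D(Z_t,\tilde Z)\le C\kappa^{1/128}=C\delta^\theta$. This proves
\eqref{quarter}.

\smallskip
Time shifts and the reflection $x\mapsto-x$ preserve $\eps$-flows and the distance $D$. By the
symmetry in proposition \ref{ext}, the estimate \eqref{quarter} therefore holds on every
quarter period, with one constant. So the numbers
$\delta_n=\eps+\sup_{0\le t\le n\pi/2}D(Z_t,Z_t^*)$ satisfy
$\delta_{n+1}\le C_1\delta_n^\theta$ for some $C_1\ge1$. It follows that
$\delta_n\le C_1^{1/(1-\theta)}\delta_0^{\,\theta^n}$.
\end{proof}

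\section{\normalsize\normalfont RIGIDITY OF THE REGULAR SIMPLEX}

For a convex body $K$ let $h_K$ be its support function and $S_K$ its surface area measure on
the unit sphere. The support $N(K)$ of $S_K$ is the closure of the set of outer normals at
regular boundary points.

\begin{definition}
A convex body $K$ is \emph{balanced} if there are distinct $\nu_1,\dots,\nu_k\in N(K)$ and
$\alpha_i>0$ with
\begin{equation}\label{john}
\sum_i\alpha_i\,\nu_i\otimes\nu_i=\mathrm{Id}.
\end{equation}
\end{definition}

\begin{theorem}\label{rigid}
Let $K$ and $K'$ be convex bodies, with $K$ balanced. Let $\psi^\eps\in C(\R;\Sigma)$ solve
\eqref{nls} along a sequence $\eps\to0$. If $\psi^\eps(0)$ is asymptotically flat on $K$ and
$\psi^\eps(\pi/2)$ is asymptotically flat on $K'$, then $K$ and $K'$ are regular simplices
with opposite facet normals.
\end{theorem}

\begin{remark}
Bodies with $C^1$ boundary and rectangular boxes are balanced. By averaging, so are all bodies
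whose symmetry group acts irreducibly. In the plane, \eqref{john} can fail only if $N(K)$ lies
in two opposite open arcs of length $\pi/2$, which forces $K$ to have two acute corners. In
particular the theorem covers the disc and the regular polygons tested in \cite{SJ}. We do not
know whether balancedness can be omitted.
\end{remark}

The next two lemmas are stated in the setting of the theorem, but they do not use that $K$ is
balanced. We denote the initial density by $b^d$.

\begin{lemma}\label{moments}
The body $K'$ has centroid $0$, and
\[
\frac1{|K'|}\int_{K'}|x|^2dx=\frac{d^2b^2}{d+2}.
\]
For $0<t<\pi/2$, the densities $\rho_t^\eps$ tend to zero in $L^1$ on compact subsets of the
complement of $K_t=\cos t\,K+\sin t\,K'$.
\end{lemma}

\begin{proof}
By \eqref{cont} and \eqref{mom} the vector $\int x\rho_t$ oscillates harmonically with
frequency one, so $\int x\rho_{\pi/2}=\int j_0\to0$. By the same identities and \eqref{split},
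the function $T(t)=\frac12\int|x|^2\rho_t$ satisfies $T''=2E-4T$. Hence
$T(\pi/2)=E-T(0)\to|K|e(b^d)$. Dividing by the limiting mass $b^d|K|$ gives the second moment.

Fix a unit vector $\nu$, and put $\lambda(t)=h_K(\nu)\cos t+h_{K'}(\nu)\sin t=h_{K_t}(\nu)$ and
$s=x\cdot\nu-\lambda(t)$. For $\sigma>0$ let $\chi$ be smooth and convex, with $\chi=0$ on
$(-\infty,0]$ and $\chi'=1$ on $[\sigma,\infty)$. Then $s\chi'(s)\le s_+\le\chi(s)+\sigma$.
Since $\lambda''=-\lambda$, the function $\Phi(t)=\int\chi(s)\rho_t$ satisfies
\begin{align*}
\Phi''&=\int\chi''(s)\Big(\frac{(j\cdot\nu-\lambda'\rho)^2}{\rho}+\Pi:\nu\otimes\nu
+p(\rho)\Big)-\int s\chi'(s)\rho-\frac{\eps^2}4\int\chi''''(s)\rho\\
&\ge-\Phi-\beta,\qquad\text{where }\beta=M(\sigma+C_\sigma\eps^2).
\end{align*}
The operator $\partial_t^2+1$ obeys the maximum principle on intervals shorter than $\pi$.
Thus
\[
\Phi(t)+\beta\le(\Phi(0)+\beta)\cos t+(\Phi(\pi/2)+\beta)\sin t .
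\]
Both $\Phi(0)$ and $\Phi(\pi/2)$ tend to zero. Hence
$\limsup_{\eps\to0}\int s_+\rho_t^\eps\le C\sigma$ for every $\sigma>0$. A compact set disjoint
from $K_t$ is covered by finitely many half-spaces $\{s>s_0\}$ with $s_0>0$, so the last claim
follows.
\end{proof}

A plane rarefaction wave enters the vacuum with speed $db$. The next lemma shows that the
front is never slower, whatever singularities form behind it.

\begin{lemma}\label{front}
$h_{K'}(\nu)\ge db$ for all $\nu\in N(K)$.
\end{lemma}

\begin{proof}
Let $\tau_1=\tan t_1>0$ be small. The symbol $o(\cdot)$ refers to $\tau_1\to0$, and $B_s$ is
the closed ball of radius $s$ about $0$. Put
\[
\ell=2b\tau_1,\qquad K^-=\{y\,|\,y+B_\ell\subset K\},\qquad f=\dist(\cdot,K^-)-\ell .
\]
For $-\ell\le s\le db\tau_1$, the convex bodies $\{f\le s\}$ converge to $K$ uniformly in $s$.
So do the inner and outer parallel bodies of $K$ at signed distance $s$. All their perimeters
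are therefore $\Per K+o(1)$. Apply the coarea formula to both families, which coincide with
$K^-$ at $s=-\ell$. For $0\le s\le db\tau_1$ this gives
\begin{equation}\label{vol}
\{f\le s\}\subset K+B_s,\qquad\big|(K+B_s)\setminus\{f\le s\}\big|=o(\tau_1).
\end{equation}

\emph{A comparison pair.} Let $c(\xi)=\min\{b,(db-\xi)_+/(d+1)\}$ and $v=d(b-c)$. Note that
$v-\xi=c$ wherever $c'\ne0$. For $0<\tau\le\tau_1$ put
\[
U^\circ=v(f/\tau)\nabla f,\qquad\mu^\circ=\tfrac d2\,c(f/\tau)^2 .
\]
The field $U^\circ$ vanishes where $f\le-\ell/2$. On $\{f\geq-\ell/2\}$ we have $|\nabla f|=1$,
$\nabla^2f\,\nabla f=0$ and $0\le\nabla^2f\le2/\ell$ a.e. So $U^\circ$ and $\mu^\circ$ are
Lipschitz for $\tau$ away from $0$. Moreover $U^\circ$ is the gradient of a convex
nondecreasing function of the convex function $f$. With $\xi=f/\tau$,
\begin{gather*}
\partial_\tau U^\circ+U^\circ\cdot\nabla U^\circ+\nabla\mu^\circ
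=\tau^{-1}\big((v-\xi)v'+d\,cc'\big)\nabla f=0,\\
g^\circ=\tau^{-1}\big((v-\xi)\,d\,cc'+c^2v'\big)+c^2v\,\Delta f=c^2v\,\Delta f\ge0 .
\end{gather*}
By the divergence theorem, uniformly in $\tau\le\tau_1$,
\[
\int g^\circ dy\le db^3\big(\Per\{f\le db\tau_1\}-\Per\{f\le-b\tau_1\}\big)=o(1).
\]
Lemma \ref{lens} thus yields a comparison pair $(U,\mu)$ on every interval $[t_0,t_1]$ with
$t_0>0$, and $\int_0^{t_1}\!\int g=o(\tau_1)$. We apply proposition \ref{stab}, with $\Lambda$
independent of $t_0$ and $t_1$, and let first $\eps\to0$, then $\eta\to0$, then $t_0\to0$.

\smallskip
\emph{The initial term.} By lemmas \ref{flat} and \ref{QD}(i),
\[
\limsup_{\eps\to0}Q(t_0)\le Q\big(Z[K,b];U_\eta(t_0),\mu_\eta(t_0)\big)+Ct_0^{1/16}.
\]
As $t_0\to0$ we have $(U,\mu)\to(0,e'(b^d))$ on $\{f<0\}$ and $\mu\to0$ on $\{f>0\}$, while
$U$ stays bounded on $K$. So in the limit the right hand side is at most
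$C|K\setminus\{f\le0\}|$, which is $o(\tau_1)$ by \eqref{vol}.

\smallskip
\emph{The final term.} We have $G(\rho,m)\ge\max\{0,e^*(m)-m\rho\}$. Hence lemma \ref{moments}
gives $\liminf_{\eps\to0}Q(t_1)\ge\int_{K_{t_1}^c}e^*(\mu_\eta(t_1))$. In the variable
$y=x/\cos t_1$ we conclude that
\begin{equation}\label{small}
\int_{(K+\tau_1K')^c}c(f/\tau_1)^{d+2}\,dy=o(\tau_1).
\end{equation}

Suppose now that $h_{K'}<db$ at some point of $N(K)$. Then there are $0<\beta<\beta'<db$ such
that the open subset $\omega=\{h_{K'}<\beta\}$ of the sphere has $S_K(\omega)>0$. Consider the
points $q+s\nu$, where $\nu\in\omega$ is an outer normal at $q\in\partial K$ and
$\beta\tau_1<s<\beta'\tau_1$. They lie outside $K+\tau_1K'$. By the local Steiner formula they
fill a volume of at least $(\beta'-\beta)\tau_1S_K(\omega)$. By \eqref{vol} they satisfy
$f\le\beta'\tau_1$, and hence $c(f/\tau_1)\ge c(\beta')>0$, except on a set of volume
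$o(\tau_1)$. This contradicts \eqref{small}.
\end{proof}

\begin{proof}[Proof of theorem \ref{rigid}]
The trace of \eqref{john} gives $\sum\alpha_i=d$. By lemma \ref{front}, lemma \ref{kls} of the
appendix, and lemma \ref{moments},
\[
d^3b^2\le\sum_i\alpha_i\,h_{K'}(\nu_i)^2
\le\frac{d(d+2)}{|K'|}\int_{K'}\sum_i\alpha_i(x\cdot\nu_i)^2dx=d^3b^2 .
\]
So equality holds throughout. By lemma \ref{kls}, for every $i$ the body $K'$ is a pyramid of
height $(d+1)b$ with base in the hyperplane $\{x\cdot\nu_i=-b\}$.

Choose $d$ linearly independent vectors among the $\nu_i$. An extreme point of $K'$ is either
one of the $d$ corresponding apexes, or the single common point of the $d$ corresponding
hyperplanes. Hence $K'$ is a simplex. Each $-\nu_i$ is one of its outer facet normals, so
$k=d$ or $k=d+1$.

Suppose that $k=d$. Then \eqref{john} forces the $\nu_i$ to be orthonormal, and $K'$ has the
vertices $q=-b\sum\nu_l$ and $q+(d+1)b\,\nu_i$. In particular $K'$ is balanced, with the
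normals $-\nu_i$. Apply what we have shown to the reversed solutions
$\overline{\psi^\eps}(\pi/2-t)$. It follows that $K$ is a simplex with outer facet normals
$\nu_1,\dots,\nu_d$ and equal heights over these facets. Its remaining normal is then
$\nu=-d^{-1/2}\sum\nu_i$. But $h_{K'}(\nu)=q\cdot\nu=\sqrt d\,b<db$, which contradicts lemma
\ref{front}.

So $k=d+1$. All heights of $K'$ are equal, hence so are the areas of its facets, and therefore
$\sum\nu_i=0$. Up to a factor this is the only linear relation among the $\nu_i$. Applying
\eqref{john} to $\nu_l$, we obtain
\[
\alpha_i\,\nu_i\cdot\nu_l=\alpha_l-1\qquad(i\ne l).
\]
Multiplication by $\alpha_l$ and symmetry in $i,l$ show that $\alpha_l(1-\alpha_l)$ does not
depend on $l$. By \eqref{john} the numbers $1-\alpha_l$ lie in $[0,1)$ and add up to $1$. If
two of them were different, these two would already add up to $1$. A third one would then
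vanish, and so all of them would, which is absurd. Thus $\alpha_l=d/(d+1)$ and
$\nu_i\cdot\nu_l=-1/d$.

We have shown that $K'$ is the regular simplex with vertices $db\,\nu_i$. The only unit vectors
with $h_{K'}\ge db$ are then the $\nu_i$. By lemma \ref{front} we get
$N(K)=\{\nu_1,\dots,\nu_{d+1}\}$, so $K$ is a regular simplex with these outer normals.
\end{proof}

\section{\normalsize\normalfont APPENDIX - BASIC FACTS ON WAVE FUNCTIONS AND CONVEX
BODIES}\label{append}

\textit{Hydrodynamic Form of the Equation.}
\smallskip

Equation \eqref{nls} is defocusing and energy subcritical. For every datum in $\Sigma$ it has
a unique solution $\psi\in C(\R;\Sigma)$, which conserves the mass and the energy
\[
E=\int\Big(\frac{\eps^2}2|\nabla\psi|^2+\frac{|x|^2}2|\psi|^2+e(|\psi|^2)\Big)dx,
\]
see \cite[section 9.2]{Ca}. The local conservation laws
\[
\partial_t\rho+\dv j=0,\qquad
\partial_tj+\dv\big(\eps^2\,\mathrm{Re}\,\nabla\psi\otimes\nabla\bar\psi\big)
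+\nabla p(\rho)+\rho x=\frac{\eps^2}4\nabla\Delta\rho
\]
hold in the sense of distributions, and almost everywhere
\[
\eps^2\,\mathrm{Re}\,\nabla\psi\otimes\nabla\bar\psi
=\frac{j\otimes j}\rho+\eps^2\,\nabla\sqrt\rho\otimes\nabla\sqrt\rho .
\]
These are the equations of MADELUNG \cite{Ma}, in the finite energy form used in \cite{AM}.
The trace of the last identity gives the splitting \eqref{split} of the energy into a classical
part and the Fisher information, cf.\ \cite{vR}.

To pass from distributions to the test functions of definition \ref{flow}, mollify in time and
multiply by a cutoff $\vartheta(x/N)$. The bounds required there are preserved uniformly in
$N$, so dominated convergence applies. The same argument shows that weakly continuous
solutions of \eqref{euler} with $H\le E$ are $0$-flows.

\medskip
\textit{Two Elementary Inequalities.}
\smallskip

Since $1<\gamma\le2$, the weighted inequality of arithmetic and geometric means gives
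$\gamma\rho r^{\gamma-1}\le(2-\gamma)\rho^\gamma+2(\gamma-1)(\rho r)^{\gamma/2}$ for
$\rho,r\ge0$. This is equivalent to
\begin{equation}\label{breg}
G(\rho,e'(r))=e(\rho)-e(r)-e'(r)(\rho-r)\ge\frac2d\big(\sqrt{e(\rho)}-\sqrt{e(r)}\big)^2 .
\end{equation}
From $|s-s'|^\gamma\le|s^\gamma-s'^\gamma|$ for $s,s'\ge0$ we also get
\begin{equation}\label{root}
|\sqrt\rho-\sqrt r|^{2\gamma}\le C\big(\sqrt{e(\rho)}-\sqrt{e(r)}\big)^2 .
\end{equation}

\medskip
\textit{Convex Bodies.}
\smallskip

Convex bodies are compact and have nonempty interior. We use the following facts from
\cite{Sch}. The perimeter is continuous for the Hausdorff distance. A convex body $K$ is the
intersection of its supporting half-spaces with normals in $N(K)$, and
$\int\nu\,dS_K(\nu)=0$. For a Borel subset $\omega$ of the sphere, the points $q+s'\nu$ with
$0<s'\le s$ and $\nu\in\omega$ an outer normal at $q\in\partial K$ fill a volume which is a
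polynomial in $s$. Its coefficients are nonnegative, and its linear term is $S_K(\omega)s$
(local Steiner formula).

The next inequality is contained in \cite[theorem 4.1]{KLS}. We include a proof because we need
the case of equality.

\begin{lemma}\label{kls}
Let $K$ be a convex body with centroid $0$, let $|\nu|=1$ and $h=h_K(\nu)$. Then
\[
h^2\le\frac{d(d+2)}{|K|}\int_K(x\cdot\nu)^2dx .
\]
If equality holds, then $K$ is a pyramid with apex in $\{x\cdot\nu=h\}$ and base in
$\{x\cdot\nu=-h/d\}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the probability density of $s=h-x\cdot\nu\ge0$ for $x$ uniform in $K$. Its
mean is $h$. By the Brunn--Minkowski inequality $\varphi^{1/(d-1)}$ is concave on its support,
so $\varphi(s)/s^{d-1}$ is nonincreasing on $(0,\infty)$. Put $s_0=(d+1)h/d$ and
$\varphi_0=d\,s^{d-1}s_0^{-d}\one_{[0,s_0]}$. This density has mean $h$ and variance
$h^2/(d(d+2))$.

There is $s_1\in[0,s_0]$ such that $\varphi-\varphi_0$ is nonpositive on $(s_1,s_0)$ and
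nonnegative a.e.\ elsewhere. Since masses and means agree,
\[
\mathrm{Var}(\varphi)-\mathrm{Var}(\varphi_0)
=\int_0^\infty(s-s_1)(s-s_0)(\varphi-\varphi_0)\,ds\ge0 .
\]
Equality forces $\varphi=\varphi_0$ a.e. In that case the convex hull of the section
$K\cap\{s=s_0\}$ and one point of $K\cap\{s=0\}$ has the same volume as $K$, so it equals $K$.
\end{proof}

\end{document}
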